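\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\hG}{{\hat G}}
\newcommand{\hT}{{\hat T}}
\newcommand{\hW}{{\hat W}}
\newcommand{\hV}{{\hat V}}
\newcommand{\hw}{{\hat w}}
\newcommand{\hnu}{{\hat\nu}}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bu}{{\mathbf u}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Generalized PRV components from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\hG$ be connected complex reductive groups, with $\hG/G$ spherical of minimal rank. Montagard, Pasquier and Ressayre found line segments of highest weights in the restriction to $G$ of any irreducible $\hG$-module. Their theorem extends the PRV conjecture, and its proof uses Geometric Invariant Theory and two theorems of Brion on orbit closures. We give an elementary proof. Iterated residues of rational functions define a linear form on the $\hG$-module. The residue theorem shows that this form detects highest weights of $G$, and its relevant values are nonzero determinants. The argument is the same in all types, and proves the PRV conjecture along the way.
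\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 22E46, 17B10

\smallskip
\noindent\textbf{Keywords} PRV conjecture, branching rules, spherical pairs of minimal rank, Serre relations, residues.

\section{Introduction}

Fix a connected complex reductive group $G$, a Borel subgroup $B$ and a maximal torus $T\subset B$, with Weyl group $W$. We write $V_G(\mu)$ for the irreducible module of highest weight $\mu$, and $\overline\mu$ for the dominant $W$-conjugate of an arbitrary weight $\mu$. The following statement, named after Parthasarathy, Ranga Rao and Varadarajan, is a theorem of Kumar \cite{Ku} and Mathieu \cite{Ma}.

\medskip
\noindent{\it The PRV conjecture.} If $\mu$ and $\nu$ are dominant and $w\in W$, then $V_G(\mu)\otimes V_G(\nu)$ contains $V_G(\overline{\mu+w\nu})$.

\medskip
A tensor product is a restriction from $G\times G$ to the diagonal. In \cite{MPR1,MPR2}, Montagard, Pasquier and Ressayre replaced $G\times G$ by any connected reductive group $\hG\supset G$ such that $\hG/G$ is {\it spherical of minimal rank}. This means that $G$ has an open orbit in the flag variety of $\hG$, and that $T$ fixes a point of this orbit. For such pairs they obtained analogues of the PRV components, and whole segments of components issuing from them. The purpose of this note is to give an elementary proof of their result.

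\medskip
Some notation is needed to state it. The centralizer $\hT$ of $T$ in $\hG$ is a maximal torus, with Weyl group $\hW$, and a unique Borel subgroup of $\hG$ contains $\hT$ and $B$. Let $\Delta$ and $\hat\Delta$ be the resulting sets of simple roots, and let $\rho:X(\hT)\to X(T)$ be the restriction of characters. By \cite[Lemmas 4.2, 4.4 and 4.6]{Re}:
\begin{itemize}
\item[(R)] {\it We have $\rho(\hat\Delta)=\Delta$. The roots of $\hG$ restricting to a given $\alpha\in\Delta$ are simple, and they consist of either one root or two orthogonal roots.}
\end{itemize}
Let $\Delta_2$ be the set of those $\alpha$ for which there are two.

\begin{theo}[{\cite[Theorem 1]{MPR2}}]\label{th:main}
Suppose that $\hG/G$ is spherical of minimal rank. Take a dominant weight $\hnu$ of $\hG$ and $\hw\in\hW$ with $\rho(\hw\hnu)$ dominant. Let $\alpha\in\Delta_2$, and let $\ha_1,\ha_2$ be the roots above $\alpha$, numbered so that $\langle\hw\hnu,\ha_1^\vee\rangle\le\langle\hw\hnu,\ha_2^\vee\rangle$. Then $V_\hG(\hnu)$ contains $V_G(\nu)$ for every dominant $\nu\in\rho(\hw\hnu)+\ZZ\alpha$ on the segment joining $\rho(\hw\hnu)$ to $\rho(s_{\ha_1}\hw\hnu)$.
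\end{theo}

The condition $\nu\in\rho(\hw\hnu)+\ZZ\alpha$ is implicit in the statement of \cite{MPR2} and is used in its proof. It is necessary, because all $T$-weights of $V_\hG(\hnu)$ are congruent modulo $\ZZ\Delta$.

\medskip
The only proof of Theorem~\ref{th:main} that we know of is the original one. It first finds $V_G(n\nu)$ in $V_\hG(n\hnu)$ for some $n$, by a semistability theorem of Luna. It then descends to $n=1$ by two theorems of Brion \cite{Br1,Br2}: the $G$-orbit closures in the flag variety of $\hG$ are normal, and sections of dominant line bundles extend from them. A degenerate case is quoted from \cite{MPR1}. For tensor products there are other methods. The path model gives the PRV components \cite{Li} and the segments \cite{Mo}, and the geometric Satake correspondence gives the PRV components \cite{Ki}.

Our proof takes one affine line for each simple root $\alpha$ of $G$, and marks on it one point for each root $\ha_i$ above $\alpha$. The lowering operator $f_i$ of $\hG$ is realized as a residue at the corresponding point. The lowering operator $f_\alpha=\sum f_i$ of $G$ then becomes the sum of {\it all} residues on a line, and dominance is the condition which makes the residue at infinity vanish. Besides (R), we quote only textbook facts: the presentation of an irreducible module by generators and relations, Weierstrass division, and the Jacobi--Trudi formula.

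The tools have well-known ancestors. The residue operators are modelled on the level one vertex operators of Frenkel--Kac and Segal \cite{FK,Se}, and spaces of symmetric functions are used in that setting by Feigin and Stoyanovsky \cite{FS}. The polynomials $Q$ below imitate those defining quiver Hecke algebras \cite{KL,Ro}, on whose centres similar operators act \cite{SVV,BHLW}. Highest weight vectors are constructed from integrals in \cite{SV}, and from iterated residues in \cite{FV}. What we believe to be new is the kernel adapted to the pair $G\subset\hG$, and its application to PRV components.

\medskip
Section~\ref{sec:proof} contains the proof and an example. In Section~\ref{sec:gen} the same computation gives the hyperrectangles of \cite{MPR2}. Two identities on power series are proved in the Appendix.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{A reduction}\label{sec:red}

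As in \cite[Section 2.1]{MPR2}, we first describe the segment by inequalities.

\begin{theo}\label{th:tech}
Let $\hnu$ be dominant, let $\lambda\in\hW\hnu$, and let $\ha_1,\ha_2$ be the roots above some $\alpha\in\Delta_2$. Put $a=\langle\lambda,\ha_1^\vee\rangle$ and $b=\langle\lambda,\ha_2^\vee\rangle$. If $k$ is an integer such that $0\le k\le\min(a,b)$ and $\nu=\rho(\lambda)-k\alpha$ is dominant, then $V_\hG(\hnu)$ contains $V_G(\nu)$.
\end{theo}

Write $\hat\Delta=\{\ha_i: i\in I\}$ and $I_\alpha=\{i\in I:\rho(\ha_i)=\alpha\}$. For each $\alpha\in\Delta$, choose an $\mathfrak{sl}_2$-triple $(e_\alpha,\alpha^\vee,f_\alpha)$ with $e_\alpha,f_\alpha$ in the root spaces of $G$ for $\alpha,-\alpha$. By (R), we have $e_\alpha=\sum_{i\in I_\alpha}e_i$ and $f_\alpha=\sum_{i\in I_\alpha}f_i$, with $e_i,f_i$ in the root spaces of $\hG$ for $\ha_i,-\ha_i$. Hence $\alpha^\vee=\sum[e_i,f_i]=\sum c_i\ha_i^\vee$ for some scalars $c_i$. Pairing with $\ha_i$ gives $c_i=1$, by orthogonality. So every $f_i$ is nonzero, and
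\begin{equation}\label{eq:fold}
f_\alpha=\sum_{i\in I_\alpha}f_i,\qquad \alpha^\vee=\sum_{i\in I_\alpha}\ha_i^\vee .
\end{equation}

\begin{proof}[Theorem~\ref{th:tech} implies Theorem~\ref{th:main}]
Take $\lambda=\hw\hnu$. Then $a\le b$, and $a+b=\langle\rho(\lambda),\alpha^\vee\rangle\ge0$, so $|a|\le b$. Replacing $\lambda$ by $s_{\ha_1}\lambda$ exchanges the ends of the segment and changes $(a,b)$ into $(-a,b)$. We may thus assume $0\le a\le b$. The weights in question are then the dominant ones among $\rho(\lambda)-k\alpha$, $k=0,\dots,a$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:tech}}

\subsubsection{Preliminaries}

Let $\hV=V_\hG(\hnu)$, with highest weight vector $x_\hnu$, and let $\hV_\mu$ be its $T$-weight space of weight $\mu$. Put $a_{ij}=\langle\ha_j,\ha_i^\vee\rangle$. We recall the standard presentation of $\hV$ \cite[Theorem 9.11 and Corollary 10.4]{Kac}.
\begin{itemize}
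\item[(P)] {\it The algebra $U(\hat{\mathfrak n}^-)$ has generators $f_i$ $(i\in I)$ and defining relations $(\operatorname{ad}f_i)^{1-a_{ij}}f_j=0$ $(i\ne j)$. As a module over it, $\hV$ has generator $x_\hnu$ and defining relations $f_i^{\langle\hnu,\ha_i^\vee\rangle+1}x_\hnu=0$.}
\end{itemize}

Let $L$ be the disjoint union of copies $L_\alpha$ of $\CC$, for $\alpha\in\Delta$. On $L_\alpha$ we mark distinct points $p_i$, $i\in I_\alpha$: the point $0$ if $|I_\alpha|=1$, and the points $0$ and $1$, in either order, if $|I_\alpha|=2$. Let $C\subset L$ be the complement of the marked points. For $\lambda\in X(\hT)$, define an invertible regular function on $C$ by
$$
\chi_\lambda(u)=\prod_{i\in I_\alpha}(u-p_i)^{\langle\lambda,\ha_i^\vee\rangle}\qquad(u\in L_\alpha).
$$
The {\it degree} of a rational function is that of its numerator minus that of its denominator. By \eqref{eq:fold}, $\chi_\lambda$ has degree $\langle\rho(\lambda),\alpha^\vee\rangle$ on $L_\alpha$. We write $\varphi\sim\psi$ if $\varphi/\psi$ is a nonzero constant on each line.

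\begin{lemma}\label{lem:kernel}
There is a symmetric rational function $K(u,v)$ on $L\times L$ such that:
\begin{enumerate}
\item[\rm(i)] $K=(u-v)^2$ on $L_\alpha\times L_\alpha$;
\item[\rm(ii)] on $L_\alpha\times L_\beta$ with $\alpha\ne\beta$, the function $1/K$ is a polynomial whose degree in $u$ is at most $-\langle\beta,\alpha^\vee\rangle$;
\item[\rm(iii)] $K(\,\cdot\,,p_j)\sim\chi_{\ha_j}$ for every $j\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula (i) agrees with (iii), since distinct roots above $\alpha$ are orthogonal. Let $\alpha\ne\beta$. For $j\in I_\beta$, the restriction of $\chi_{-\ha_j}$ to $L_\alpha$ is a polynomial of degree $-\langle\beta,\alpha^\vee\rangle$. So if $\alpha$ and $\beta$ are orthogonal, we take $K=1$ on $L_\alpha\times L_\beta$.

Otherwise, name the two roots so that $\langle\alpha,\beta^\vee\rangle=-1$. Call the above polynomial $P_0$ or $P_1$ according as $p_j=0$ or $p_j=1$, and put $P_1=1$ if $|I_\beta|=1$. For $u\in L_\alpha$ and $v\in L_\beta$, set
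$$
K(u,v)=K(v,u)=\frac1{Q(u,v)},\qquad Q(u,v)=(1-v)P_0(u)+vP_1(u).
$$
The degree bounds in $u$ and in $v$ hold, and $Q(u,p_j)=\chi_{-\ha_j}(u)$ for $j\in I_\beta$.

Now let $i\in I_\alpha$. By \eqref{eq:fold}, $\sum_{j\in I_\beta}a_{ji}=-1$. So exactly one root $\ha_j$ above $\beta$ is not orthogonal to $\ha_i$, and $\chi_{-\ha_i}(v)=v-p_j$ on $L_\beta$. Of the two polynomials $P_0,P_1$, the one indexed by $p_j$ vanishes at $p_i$ and the other does not. Hence $Q(p_i,v)$ is a nonzero multiple of $v-p_j$, as required.
\end{proof}

\subsubsection{Residue operators}

Let $M$ be the product, over $n\ge0$, of the spaces of symmetric regular functions on $C^n$. An element $y\in M$ thus has a value $y(\bt)$ at every tuple $\bt=(t_1,\dots,t_n)$ of points of $C$, including the empty tuple $\varnothing$. On each component of $C^n$, it is a polynomial divided by a product of factors $t_l-p_i$. For $\mu\in X(T)$, let $M_\mu$ be the subspace of those $y$ which, for every $\alpha$, have degree at most $-\langle\mu,\alpha^\vee\rangle$ in each variable ranging over $L_\alpha$.

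Put $K(u,\bt)=\prod_lK(u,t_l)$ and define
$$
(F_iy)(\bt)=\Res_{u=p_i}\ y(u,\bt)\,K(u,\bt).
$$
The Taylor coefficients of $u\mapsto K(u,t)$ at $p_i$ are regular functions of $t\in C$, of degree at most $\langle\rho(\ha_i),\alpha^\vee\rangle$ on $L_\alpha$. This is clear if $i\in I_\alpha$. If not, put $d=-\langle\rho(\ha_i),\alpha^\vee\rangle$. By Lemma~\ref{lem:kernel}, the $r$th coefficient is a polynomial of degree at most $rd$ divided by $\chi_{-\ha_i}(t)^{r+1}$, which has degree $(r+1)d$. It follows that $F_i$ maps $M$ to itself, and that
\begin{equation}\label{eq:deg}
F_iM_\mu\subset M_{\mu-\rho(\ha_i)}.
\end{equation}
Iterating the definition gives, with $\bu=(u_1,\dots,u_m)$,
\begin{equation}\label{eq:iter}
(F_{i_m}\cdots F_{i_1}y)(\bt)=\Res_{u_m=p_{i_m}}\cdots\Res_{u_1=p_{i_1}}\
y(\bu,\bt)\prod_{q<r}K(u_q,u_r)\prod_rK(u_r,\bt).
\end{equation}
Variables on the same line contribute the square of their Vandermonde determinant $D(\bu)=\prod_{q<r}(u_r-u_q)$. This factor is responsible for both kinds of relations in (P).

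\begin{lemma}\label{lem:serre}
For $i\ne j$, we have $(\operatorname{ad}F_i)^{1-a_{ij}}F_j=0$.
\end{lemma}

\begin{proof}
Put $m=1-a_{ij}$, and use coordinates $u,v$ centred at $p_i,p_j$. By Lemma~\ref{lem:kernel}, $Q=1/K$ is a power series in $u,v$, and $Q(u,0)$ vanishes to order exactly $m-1$. (If $p_i$ and $p_j$ are on the same line, then $Q$ is invertible and $m=1$.) Fix $y$ and $\bt$, and consider
$$
\frac{D(\bu)^2\,y(\bu,v,\bt)\,K(v,\bt)\prod_rK(u_r,\bt)}{Q(u_1,v)\cdots Q(u_m,v)} .
$$
Given $A\subset\{1,\dots,m\}$, take its residues first in the $u_r$ with $r\in A$, then in $v$, then in the other $u_r$. By \eqref{eq:iter} and the symmetry in $\bu$, the result is $(F_i^{m-|A|}F_jF_i^{|A|}y)(\bt)$. The sum of these numbers with signs $(-1)^{|A|}$ is the value of $((\operatorname{ad}F_i)^mF_j)y$ at $\bt$. It is zero by Lemma~\ref{lem:alt} of the Appendix.
\end{proof}

Say that $y\in M$ is {\it pure of type $\lambda$} if $y(\bt)=c\prod_l\varphi(t_l)$ for all $\bt$, with $c\ne0$ and $\varphi\sim\chi_{-\lambda}$. Such an element lies in $M_{\rho(\lambda)}$.

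\begin{lemma}\label{lem:pure}
Let $y$ be pure of type $\lambda$, and suppose $n=\langle\lambda,\ha_i^\vee\rangle\ge0$. Then $F_i^{n+1}y=0$, and $F_i^ny$ is pure of type $s_{\ha_i}\lambda$.
\end{lemma}

\begin{proof}
Use a coordinate $u$ centred at $p_i$. For fixed $\bt$, the function $h(u)=u^n\varphi(u)K(u,\bt)$ is regular at $0$, and \eqref{eq:iter} reads
\begin{equation}\label{eq:power}
(F_i^my)(\bt)=y(\bt)\,\Res_{\bu=0}\ D(\bu)^2\prod_{r=1}^m\frac{h(u_r)}{u_r^n}.
\end{equation}
By Lemma~\ref{lem:hankel}(i) of the Appendix, the residue is $0$ for $m=n+1$ and $\pm n!\,h(0)^n$ for $m=n$. Now $h(0)$ is a nonzero constant times $\prod_lK(p_i,t_l)$. So $F_i^ny$ is pure, with $\varphi$ replaced by $\varphi\,K(p_i,\cdot\,)^n\sim\chi_{-\lambda+n\ha_i}$.
\end{proof}

\subsubsection{A linear form}

By (P) and Lemmas~\ref{lem:serre} and~\ref{lem:pure}, there is a linear map $\Theta:\hV\to M$ such that
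$$
\Theta(x_\hnu)(\bt)=\prod_l\chi_{-\hnu}(t_l),\qquad \Theta(f_ix)=F_i\Theta(x).
$$
By \eqref{eq:deg}, it sends $\hV_\mu$ into $M_\mu$. Define a linear form on $\hV$ by
$$
\ell(x)=\Theta(x)(\varnothing).
$$

\begin{prop}\label{prop:key}
Let $\nu$ be a dominant weight of $G$. If $x\in\hV_\nu$ and $\ell(x)\ne0$, then the $G$-module generated by $x$ contains $V_G(\nu)$.
\end{prop}

\begin{proof}
Let $\beta\in\Delta$ and $z\in\hV_{\nu+\beta}$. By \eqref{eq:fold},
$$
\ell(f_\beta z)=\sum_{i\in I_\beta}\Res_{u=p_i}\Theta(z)(u).
$$
This is the sum of all the finite residues of a rational function on $L_\beta$ of degree at most $-\langle\nu+\beta,\beta^\vee\rangle\le-2$. It is therefore zero.

If $\nu$ were the highest weight of no irreducible summand of the module generated by $x$, then $x$ would be a sum of such vectors $f_\beta z$. This would give $\ell(x)=0$.
\end{proof}

\subsubsection{Conclusion}\label{sec:concl}

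We return to the notation of Theorem~\ref{th:tech}, and choose $p_1=0$, $p_2=1$. A reduced word leads from $\hnu$ to $\lambda$ by simple reflections $s_{\ha_i}$, each applied to a weight whose pairing with $\ha_i^\vee$ is non-negative. By Lemma~\ref{lem:pure}, applying the corresponding powers of the $f_i$ to $x_\hnu$ gives a vector $x_\lambda$ of $\hT$-weight $\lambda$ such that $\Theta(x_\lambda)$ is pure of type $\lambda$. In particular $\ell(x_\lambda)\neq0$.

The vector $f_1^kx_\lambda$ lies in $\hV_\nu$. Apply \eqref{eq:power} with $n=a$, $m=k$ and $\bt=\varnothing$. Then $h$ is a nonzero multiple of $(1-u)^{-b}$, so $\ell(f_1^kx_\lambda)$ is a nonzero multiple of
$$
\Res_{\bu=0}\ \frac{D(u_1,\dots,u_k)^2}{\prod_{r=1}^k u_r^a(1-u_r)^b}.
$$
Since $0\le k\le\min(a,b)$, this number is nonzero by Lemma~\ref{lem:hankel}(ii). Proposition~\ref{prop:key} now proves Theorem~\ref{th:tech}.\qed

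\begin{remark}
The inequality $\ell(x_\lambda)\ne0$ holds for every $\lambda\in\hW\hnu$. After moving $x_\lambda$ by the normalizer of $T$ in $G$, we may assume $\rho(\lambda)$ dominant. So Proposition~\ref{prop:key} shows that the $G$-module generated by $x_\lambda$ contains $V_G(\overline{\rho(\lambda)})$. For $\hG=G\times G$, this proves the PRV conjecture.
\end{remark}

\subsection{The example $G_2\subset{\rm Spin}_7$}

In Bourbaki's numbering, $\ha_1$ and $\ha_3$ lie above the short simple root of $G_2$, and $\ha_2$ lies above the long one. Let $u$ and $v$ be the coordinates on the two corresponding lines, with $p_1=0$, $p_3=1$ on the first and $p_2=0$ on the second. Then
$$
Q(u,v)=(1-v)\,u(u-1)^2+v.
$$
Let $\hV$ be the spin module. The following vectors have pure images, with $c=1$ and with $\varphi$ given on the two lines by the table.
$$
\begin{array}{c|ccc}
 & x_\hnu & f_3x_\hnu & z=f_2f_3x_\hnu\\ \hline
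\varphi(u) & (u-1)^{-1} & u-1 & u^{-1}(u-1)^{-1}\\
\varphi(v) & 1 & v^{-1} & v
\end{array}
$$
The vectors $f_1z$ and $f_3z$ have $T$-weight zero. The values of $\ell$ on them are the residues $-1$ and $1$ of $1/(u(u-1))$. So $\ell$ kills $(f_1+f_3)z$ without vanishing on $\hV_0$, and we recover the $G_2$-invariant spinor.

\section{A generalization of Theorem~\ref{th:main}}\label{sec:gen}

Segments in orthogonal directions can be combined into a hyperrectangle.

\begin{theo}[{\cite[Theorem 3]{MPR2}}]
Let $\hnu$ and $\hw$ be as in Theorem~\ref{th:main}, and let $\alpha^1,\dots,\alpha^s\in\Delta_2$ be pairwise orthogonal. Let $a_r$ be the smaller of the two numbers $\langle\hw\hnu,\ha_i^\vee\rangle$, $i\in I_{\alpha^r}$, and let $k_r$ be an integer in the closed interval with ends $0$ and $a_r$. If $\nu=\rho(\hw\hnu)-\sum_rk_r\alpha^r$ is dominant, then $V_\hG(\hnu)$ contains $V_G(\nu)$.
\end{theo}

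\begin{proof}
By \eqref{eq:fold}, roots above distinct $\alpha^r$ are orthogonal. The reduction of Section~\ref{sec:red} can thus be made for each $r$ separately. After changing the $k_r$ accordingly, we have $\nu=\rho(\lambda)-\sum k_r\alpha^r$, with $\lambda\in\hW\hnu$ and $0\le k_r\le\langle\lambda,\ha_i^\vee\rangle$ for $i\in I_{\alpha^r}$. Let $i_r\in I_{\alpha^r}$ be the index with $p_{i_r}=0$. Since $\Theta(x_\lambda)$ is pure and $K=1$ between the lines $L_{\alpha^r}$, formula \eqref{eq:iter} factors:
$$
\frac{\ell(f_{i_1}^{k_1}\cdots f_{i_s}^{k_s}x_\lambda)}{\ell(x_\lambda)}=\prod_{r=1}^s\frac{\ell(f_{i_r}^{k_r}x_\lambda)}{\ell(x_\lambda)} .
$$
Each factor is nonzero by the computation of Section~\ref{sec:concl}, so Proposition~\ref{prop:key} applies.
\end{proof}

\section{Appendix}

We prove the two identities used above. Here all residues are taken at the origin. To take an iterated residue of a quotient of power series, one expands it as an iterated Laurent series, each variable being infinitely small with respect to those treated after it. One then reads off the coefficient of the inverse of the product of the variables. Recall that $D(\bu)=\det(u_r^q)$, where $1\le r\le m$ and $0\le q<m$.

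\begin{lemma}\label{lem:alt}
Let $Q\in\CC[[u,v]]$ be such that $Q(u,0)$ has order exactly $m-1\geq0$. Let $g$ be a power series in $u_1,\dots,u_m,v$ divided by a monomial. For $A\subset\{1,\dots,m\}$, let $\Res_A$ take the residues in the $u_r$ with $r\in A$, then in $v$, then in the other $u_r$, by increasing index in each group. Then
$$
\sum_A(-1)^{|A|}\Res_A\frac{g\,D(\bu)}{Q(u_1,v)\cdots Q(u_m,v)}=0.
$$
\end{lemma}

\begin{proof}
By Weierstrass division, $u^{m-1}$ is congruent modulo $Q$ to a combination of $1,u,\dots,u^{m-2}$ with coefficients in $\CC[[v]]$. Column operations thus make the $r$th entry of the last column of $(u_r^q)$ divisible by $Q(u_r,v)$, for all $r$. Hence $D=\sum_rg_r\,Q(u_r,v)$ for some power series $g_r$, and our fraction is the sum of the
$$
\Psi_r=\frac{g\,g_r}{\prod_{q\ne r}Q(u_q,v)}.
$$
The displayed denominator does not involve $u_r$. So the residue in $u_r$, at whatever stage it is taken, just replaces $gg_r$ by its coefficient of $u_r^{-1}$. Therefore $\Res_A\Psi_r=\Res_{A\cup\{r\}}\Psi_r$ for $r\notin A$, and the terms cancel in pairs.
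\end{proof}

\begin{lemma}\label{lem:hankel}
For $h\in\CC[[u]]$ and integers $m,n\ge0$, put
$$
H_m=\Res_{\bu=0}\ D(\bu)^2\prod_{r=1}^m\frac{h(u_r)}{u_r^n}\qquad(H_0=1).
$$
\begin{enumerate}
\item[\rm(i)] We have $H_{n+1}=0$ and $H_n=(-1)^{n(n-1)/2}\,n!\,h(0)^n$.
\item[\rm(ii)] If $h=(1-u)^{-b}$ for an integer $b$, and $m\le\min(n,b)$, then $H_m\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=\sum h_lu^l$, with $h_l=0$ for $l<0$. Expanding both factors $D$ gives Heine's classical formula
$$
H_m=m!\,\det(h_{n-1-q-r})_{0\le q,r<m}.
$$
For $m=n+1$ the last row is zero. For $m=n$ the matrix has $h_0$ on the antidiagonal and zeros below it. This proves (i).

In (ii), $h_l$ is the complete symmetric polynomial of degree $l$ in $b$ variables, evaluated at $(1,\dots,1)$. Reversing the columns turns the matrix into $(h_{n-m-q+r})$. By the Jacobi--Trudi formula \cite[I, (3.4) and (5.12)]{Mac}, the determinant of the latter counts the semistandard tableaux with $m$ rows of length $n-m$ and entries in $\{1,\dots,b\}$. As $m\le b$, filling each row with its own number gives such a tableau.
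\end{proof}

\end{document}
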